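\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mypar}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\Pow}{\mathcal P}
\newcommand{\Dis}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\Th}{\mathcal T}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\osup}{\mathsf{sup}}
\newcommand{\oinf}{\mathsf{inf}}
\newcommand{\ofix}{\mathsf{fix}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Face}{\mathsf{Face}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\corr}{corr}
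\DeclareMathOperator{\prob}{prob}
\DeclareMathOperator{\mix}{mix}

\title{The Spectrum of Trace Semantics for Systems with\\ Nondeterminism, Probability, and Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the trace equivalences for nondeterministic probabilistic systems that arise both from generalised determinisation and from resolutions. Allowing any monad in which a deterministic step is the unit, and any algebra of observations, there are exactly $33$ for finitely branching systems and exactly $65$ for arbitrary discrete systems. This completes the global/local correspondence that Bonchi, Sokolova and Vignudelli proved for three of them. We also present all ten quotients of the monad of convex sets of distributions, separate Kleisli traces from may-must traces, and prove that may, must and may-must equivalence are undecidable already for a single label.
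\end{abstract}

\section{Introduction}\label{sec:intro}

Nondeterministic probabilistic labelled transition systems (NPLTS)~\cite{Seg95} model programs that toss coins and also face choices to which no probability is attached. Their traces can be studied in two ways. In the \emph{local view}, a resolution removes the nondeterminism, and one records the probability of each trace in the system that remains. In the \emph{global view}, one chooses a monad and an algebra of observations, determinises the system~\cite{SBBR10}, and takes the language of the resulting automaton.

Bonchi, Sokolova and Vignudelli~\cite{BSV22} connected the two views for finitely branching systems. They considered three ways of adding termination to the monad $C$ of convex sets of distributions. Their global/local correspondence theorem says that the three determinisations compute, for each trace, its greatest probability over all resolutions (\emph{may}), its least probability (\emph{must}), and the interval between the two (\emph{may-must}).

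How far does this correspondence extend? Van Heerdt, Hsu, Ouaknine and Silva~\cite{HHOS18} showed that $\max$ and $\min$ are the only choices when the observations form the usual convex algebra $[0,1]$. Further monads for termination are presented in~\cite{MSV21}, and monads of arbitrary convex sets are studied in~\cite{GP20,BS21}. The congruences of $C$-algebras are named as a direction for future work in~\cite{SW25}. We know of no earlier classification of the resulting semantics.

A small example shows that there are more than three. Let $z_0$ be a state without transitions, let $z_1\xrightarrow{a}\delta_{z_0}$, and for a nonempty $G\subseteq[0,1]$ consider the state $x_G$ with
\begin{equation}\label{eq:gadget}
x_G\xrightarrow{a} r\delta_{z_1}+(1-r)\delta_{z_0}\qquad(r\in G).
\end{equation}
The possible probabilities of the trace $aa$ form the convex hull of $G$. Imagine an observer who learns the probability of a trace when all resolutions agree on it, and otherwise learns only that they disagree. This observer separates $x_{\{1/3,2/3\}}$ from both $x_{\{1/3\}}$ and $x_{\{2/3\}}$, but not from $x_{\{1/4,3/4\}}$. The resulting equivalence is incomparable with may and with must, and it too comes from a determinisation.

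In this paper we find all such equivalences. We allow an arbitrary monad and algebra of observations, asking only that a deterministic step be represented by the unit. Our main result says that if the determinisation identifies states whose resolutions have the same languages, then its equivalence belongs to an explicit list. The list has \textbf{33} members for finitely branching systems. It has \textbf{65} members when arbitrary nondeterminism and countably supported distributions are allowed. Every member occurs, and is described by some of nine elementary observations on resolutions.

We obtain three further results.
\begin{enumerate}
\item The monad $C$ has exactly ten quotients, and we give a presentation of each. With termination there are infinitely many.
\item The Kleisli traces of Jacobs~\cite{Jac08} are described by schedulers, but none of these determinisations yields their equivalence. In particular, the correspondence with may-must semantics suggested in the conclusion of~\cite{BSV22} fails.
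\item May, must and may-must equivalence are undecidable for one label and two nondeterministic states. Undecidability for automata with two labels is due to~\cite{HHOS18}, where the unary case was shown Positivity-hard and otherwise left open. We settle decidability for all $33$ equivalences, apart from four unary cases that we prove equivalent to the Skolem problem.
\end{enumerate}

\mypar{Synopsis} Section~\ref{sec:concrete} describes the equivalences without categorical language. Section~\ref{sec:theories} classifies the quotients of $C$ (Theorem~\ref{thm:ten}), and Section~\ref{sec:termination} treats termination (Theorem~\ref{thm:cong}). Determinisation is the subject of Section~\ref{sec:det}. Section~\ref{sec:local} contains the main result (Theorem~\ref{thm:main}) and the comparison with Kleisli traces. Decidability is studied in Section~\ref{sec:decide} (Theorem~\ref{thm:decide}).

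\section{The spectrum, concretely}\label{sec:concrete}

We work in two settings at once. In the \emph{finitary setting}, which is that of~\cite{BSV22}, $\Pow X$ consists of the finite subsets of $X$ and $\Dis X$ of the finitely supported distributions. In the \emph{general setting}, they consist of all subsets and of the countably supported distributions. A set is \emph{admissible} if it is nonempty and, in the finitary setting, finite. We write $\conv$ for closure under finite convex combinations, and $r+_ps$ for $pr+(1-p)s$.

Fix a nonempty set $A$ of labels. An NPLTS is a map $t\colon X\to(\Pow\Dis X)^A$, and $x\xrightarrow{a}\Delta$ means $\Delta\in t(x)(a)$. We use the resolutions of~\cite{BSV22} and their deterministic variant.

\begin{defi}
A \emph{resolution} $\R$ of $t$ consists of maps $\corr\colon Y\to X$ and $r\colon Y\to(\Dis Y+\{\star\})^A$ such that $r(y)(a)=\star$ iff $t(\corr y)(a)=\emptyset$, and otherwise
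\[\Dis(\corr)(r(y)(a))\in\conv\,t(\corr y)(a).\]
It is \emph{deterministic} if this holds without $\conv$ and $\corr$ is injective on the support of each distribution $r(y)(a)$.
\end{defi}

The language $\prob_\R(y)\in[0,1]^{A^*}$ sends $\varepsilon$ to $1$. It sends $aw$ to $0$ if $r(y)(a)=\star$, and to $\sum_{y'}r(y)(a)(y')\prob_\R(y')(w)$ otherwise. Put
\[
L(x)=\{\prob_\R(y)\mid \R\text{ a resolution},\ \corr y=x\},\qquad
P(x,w)=\{\varphi(w)\mid\varphi\in L(x)\}.
\]
Define $L^d(x)$ and $P^d(x,w)$ in the same way from deterministic resolutions.

The nine \emph{basic observations} are the following functions of a nonempty set $G\subseteq[0,1]$.
\[
\begin{array}{ll@{\qquad}ll}
\toprule
\osup & \sup G & \oinf & \inf G\\
\osup^+ & \sup G,\text{ and whether it lies in }G & \oinf^+ & \inf G,\text{ and whether it lies in }G\\
\exists_1 & \text{whether }1\in G & \exists_0 & \text{whether }0\in G\\
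\forall_0 & \text{whether }G=\{0\} & \forall_1 & \text{whether }G=\{1\}\\
\midrule
\ofix & \multicolumn{3}{l}{r\text{ if }G=\{r\},\text{ and }\top\text{ if }G\text{ is not a singleton}}\\
\bottomrule
\end{array}
\]
Each has the same value on $G$ and on $\conv G$. The reflection $r\mapsto1-r$ exchanges the two columns.

\begin{defi}\label{def:closed}
For a set $\Omega$ of basic observations, write $x\equiv_\Omega y$ if $\beta(P(x,w))=\beta(P(y,w))$ for all $\beta\in\Omega$ and $w\in A^*$. Call $\Omega$ \emph{closed} if it is closed under the rules
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\osup^+\vdash\osup,\exists_1 & \osup\vdash\forall_0 & \ofix\vdash\forall_0,\forall_1\\
\oinf^+\vdash\oinf,\exists_0 & \oinf\vdash\forall_1 & \osup,\oinf\vdash\ofix
\end{array}
\]
and, in the finitary setting, also under $\osup\vdash\osup^+$ and $\oinf\vdash\oinf^+$. Commas mean conjunction on both sides.
\end{defi}

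On admissible sets, the conclusions of each rule are functions of its premises. To count the closed sets, note that the left column has four closed subsets without $\osup$, two of which contain $\forall_0$. It has $k$ closed subsets with $\osup$, where $k=1$ in the finitary setting and $k=3$ in the general one. So there are $(k+2)^2$ closed sets with $\ofix$ and $(k+4)^2-k^2$ without it. The totals are $33$ and $65$. In the finitary setting, may, must and may-must equivalence correspond to the left column, the right column, and all nine observations.

The reason for choosing these observations is that they can be computed step by step. For a family $G=(G_i)_{i\in I}$ of nonempty subsets of $[0,1]$ and a nonempty set $S$ of distributions on $I$, put
\[
\mix(S,G)=\Big\{\sum_i\Delta(i)r_i\ \Big|\ \Delta\in S,\ r_i\in G_i\Big\},\qquad \mix(\emptyset,G)=\{0\}.
\]

\begin{lem}\label{lem:mix}
Let $S\neq\emptyset$ and $H=\mix(S,G)$.
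\begin{enumerate}
\item $\sup H=\sup_{\Delta\in S}\sum_i\Delta(i)\sup G_i$. This number lies in $H$ iff some $\Delta\in S$ attains the outer supremum and has $\sup G_i\in G_i$ for all $i\in\supp\Delta$.
\item $1\in H$ iff some $\Delta\in S$ has $1\in G_i$ for all $i\in\supp\Delta$.
\item $H=\{0\}$ iff $G_i=\{0\}$ for all $\Delta\in S$ and $i\in\supp\Delta$.
\item $H=\{r\}$ iff, for every $\Delta\in S$, the sets $G_i$ with $i\in\supp\Delta$ are singletons $\{r_i\}$ and $\sum_i\Delta(i)r_i=r$.
\end{enumerate}
Consequently, for every basic observation $\beta$ and every $S$, the value $\beta(\mix(S,G))$ depends only on the image of $S$ under $\Dis(i\mapsto\beta(G_i))$.
\end{lem}
\begin{proof}
For the formula in (1), choose every $r_i$ within $\epsilon$ of $\sup G_i$. The remaining assertions in (1)--(4) hold because $\sum_i\Delta(i)r_i$ is strictly increasing in each $r_i$ with $\Delta(i)>0$. The right column is treated by reflection. Finally, $S$ is empty iff its image is.
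\end{proof}

\section{All Theories of Convex Semilattices}\label{sec:theories}

A \emph{convex semilattice} is a semilattice $\oplus$ together with a convex algebra $(+_p)_{p\in(0,1)}$ satisfying $(x\oplus y)+_pz=(x+_pz)\oplus(y+_pz)$. Let $CX$ be the set of nonempty finitely generated convex sets of finitely supported distributions on $X$. The presentation theorem of~\cite{BSV22} states that $CX$ is the free convex semilattice on $X$, where $\oplus$ is the convex hull of the union and $+_p$ is the Minkowski combination.

The same operations act on
\[\J=\{\conv G\mid G\subseteq[0,1]\text{ admissible}\}.\]
This is the set of nonempty closed subintervals of $[0,1]$ in the finitary setting, and of all nonempty subintervals in the general one. By a \emph{congruence} on $\J$ we mean an equivalence compatible with each $+_p$ and with joins $\bigoplus_{i\in I}$ over admissible $I$.

\begin{lem}\label{lem:closure}
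Let $\sim$ be a congruence on $CX$ or on $\J$, and put $\overline Q=\{d\mid Q\oplus\{d\}\sim Q\}$. Then $\overline Q$ is a convex set containing $Q$. Moreover, $Q'\subseteq\overline Q$ implies $\overline{Q'}\subseteq\overline Q$, and $Q\sim Q'$ iff $Q'\subseteq\overline Q$ and $Q\subseteq\overline{Q'}$.
\end{lem}
\begin{proof}
Write $Q'\preceq Q$ for $Q\oplus Q'\sim Q$. This is the order of the quotient semilattice, so it is a preorder that contains inclusion and has symmetric part $\sim$. The elements below $Q$ are closed under the joins in question, and each element is such a join of some of its points. Hence $\overline Q$ is convex, and $Q'\preceq Q$ iff $Q'\subseteq\overline Q$. The claims follow.
\end{proof}

\subsection{The ten quotients of $C$}

For the rest of this section the sets of variables are finite. A \emph{theory} is a deductively closed set of equations in $\oplus,+_p$ that contains the axioms of convex semilattices. Theories correspond to quotient monads of $C$. For $d\in\Dis X$ and $Q\in CX$, let $d\le Q$ denote the equation $Q\oplus\{d\}=Q$. By Lemma~\ref{lem:closure}, a theory is determined by the inequations of this form that it contains.

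For a convex set $K\subseteq\Dis X$, let $\supp K$ be the union of the supports of its elements, let $\aff K$ be its affine hull, and let $K_d=\{q\in K\mid\supp q\subseteq\supp d\}$. Table~\ref{tab:six} lists six conditions on $(d,K)$, all monotone in $K$. They satisfy
\[
\Mem\Rightarrow\Aff_\bot,\qquad \Aff_\bot\Rightarrow\Aff\wedge\Supp_\bot,\qquad
\Aff\Rightarrow\Supp,\qquad \Supp_\bot\Rightarrow\Supp\wedge\Face.
\]
Ten sets of conditions are closed under these implications: five without $\Aff$, three with $\Aff$ but without $\Aff_\bot$, and two with $\Aff_\bot$.

\begin{table}[ht]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\kappa&\text{condition on }(d,K)&\text{inequation }e_\kappa\\
\toprule
\Mem& d\in K& x+_{1/4}y\le x\oplus(x+_{1/2}y)\\
\Aff_\bot& d\in\aff K_d& x+_{1/4}y\le(x+_{1/2}y)\oplus(x+_{1/2}z)\oplus z\\
\Aff& d\in\aff K& x+_{1/4}y\le x+_{1/2}y\\
\Supp_\bot&\supp d\subseteq\supp K_d& x+_{1/2}y\le x\oplus(y+_{1/2}z)\oplus z\\
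\Supp&\supp d\subseteq\supp K& x+_{1/2}y\le x\\
\Face& K_d\ne\emptyset& x\le(x+_{1/2}y)\oplus y
\end{array}
\]
\caption{The inequation $e_\kappa$ violates exactly $\kappa$ and the conditions that imply $\kappa$.}\label{tab:six}
\end{table}

\begin{thm}\label{thm:ten}
There are exactly ten theories, one theory $\Th_\Gamma$ for each closed set $\Gamma$ of conditions. It contains $d\le Q$ iff $(d,Q)$ satisfies all conditions in $\Gamma$. It is axiomatised by the laws of convex semilattices together with the $e_\kappa$ for $\kappa\notin\Gamma$.
\end{thm}

\begin{rem}
The corresponding result for convex algebras is due to Neumann~\cite{Neu70}. In the five theories without $\Aff$ all the operations $+_p$ coincide, and one recovers the varieties of bisemilattices found by McKenzie and Romanowska~\cite{MR79}. Transporting a relation along affine contractions, as we do here and in Section~\ref{sec:termination}, is also a main tool in the work of Sokolova and Woracek~\cite{SW15,SW25}.
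\end{rem}

\subsection{Proof of the classification of theories}

\begin{lem}\label{lem:models}
For each condition $\kappa$, the inequations satisfying $\kappa$ are exactly those of some theory.
\end{lem}
\begin{proof}
For $\Mem$ this is the presentation theorem. Let $\mathbb F$ consist of $\emptyset$, the singletons in $\mathbb R$, and $\mathbb R$, with the affine hull of the union as $\oplus$ and the Minkowski combination as $+_p$. It is a convex semilattice, being the image under $\aff$ of the convex semilattice of possibly empty compact real intervals. Under a valuation in $\mathbb F$, a distribution has value $\emptyset$ if a variable in its support does. Failing that, it has value $\mathbb R$ if such a variable does. Otherwise its value is the mean.

Suppose $d\in\aff Q_d$. If $d$ has value $\emptyset$, then $d\le Q$ holds. If it has value $\mathbb R$, so does some element of $Q_d$. Otherwise the valuation is an affine functional on $\Dis(\supp d)$. Either it is nonconstant on $Q_d$, and $Q$ has value $\mathbb R$, or its constant value on $Q_d$ is also its value at $d$. Thus $d\le Q$ is valid in $\mathbb F$. If $d\notin\aff Q_d$, we refute $d\le Q$ by using $\emptyset$ outside $\supp d$ and, on $\supp d$, an affine functional that is $0$ on $Q_d$ and $1$ at $d$.

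So $\mathbb F$ gives $\Aff_\bot$. The same argument with $Q$ in place of $Q_d$ shows that the subalgebra $\mathbb F\setminus\{\emptyset\}$ gives $\Aff$. The evaluation rule shows directly that $\Supp_\bot$, $\Supp$ and $\Face$ imply validity in the subalgebras $\{\emptyset,\{0\},\mathbb R\}$, $\{\{0\},\mathbb R\}$ and $\{\emptyset,\{0\}\}$, respectively. For the converses, assign $\mathbb R$ to a variable of $d$ missing from $\supp Q_d$ in the first case and from $\supp Q$ in the second. Assign $\emptyset$ outside $\supp d$ in the first and third cases, and $\{0\}$ to all remaining variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Intersecting the theories of Lemma~\ref{lem:models} gives $\Th_\Gamma$. By Table~\ref{tab:six}, $e_\kappa\in\Th_\Gamma$ iff $\kappa\notin\Gamma$, so the ten theories are distinct. The axiomatisation follows once we know that there are no others: the stated axioms generate a subtheory of $\Th_\Gamma$ that contains the same $e_\kappa$.

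Let $\Th$ be a theory, and let $\Gamma$ be the set of conditions satisfied by all its inequations. Then $\Gamma$ is closed and $\Th\subseteq\Th_\Gamma$. Suppose $d\le Q$ is not in $\Th$, that is, $d\notin K$ for $K=\overline Q$. It suffices to find $\kappa\in\Gamma$ that fails for $(d,K)$, as it then fails for $(d,Q)$.

Every affine map $\phi\colon\Dis Y\to\Dis X$ is a substitution. So Lemma~\ref{lem:closure} gives
\begin{equation}\label{eq:transport}
(d_0\le Q_0)\in\Th\ \text{ and }\ \phi(Q_0)\subseteq K\quad\Longrightarrow\quad\phi(d_0)\in K.
\end{equation}
If $\Mem\in\Gamma$ we are done. Otherwise we claim:
\begin{quote}
$(*)$ If a line $\ell$ meets $K$ in at least two points, then $K$ contains the relative interior of $\ell\cap\Dis X$.
\end{quote}
If not, an endpoint $c$ of the segment $\ell\cap K$ lies in that relative interior. Let $v$ be a direction of $\ell$ pointing away from $K$ at $c$. Take $d_0\le Q_0$ in $\Th$ with $d_0\notin Q_0$, and an affine functional $f$ that is negative on $Q_0$ and positive at $d_0$. For small $\epsilon>0$, the map $\phi=c+\epsilon f(\cdot)v$ contradicts~\eqref{eq:transport}. This proves $(*)$.

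Choose $q$ in the relative interior of $K$ and, if $K_d\ne\emptyset$, choose $k$ in that of $K_d$. Then $\supp q=\supp K$ and $\supp k=\supp K_d$. The condition $\Aff_\bot$ fails for $(d,K)$. Indeed, otherwise the line through $k$ and $d$ would meet $K$ in a neighbourhood of $k$, and would continue beyond $d$ inside $\Dis X$, so that $d\in K$ by $(*)$.

Hence one of the five cases below applies to $(d,K)$. In each we show that the failing condition belongs to $\Gamma$. To do so we assume that it is violated by some $d_0\le Q_0$ in $\Th$, and contradict~\eqref{eq:transport}.
\begin{enumerate}
\item \emph{$\Supp$ fails.} Send a variable in $\supp d_0\setminus\supp Q_0$ to $d$ and all others to $q$. Then $\phi(Q_0)=\{q\}$, while $\supp\phi(d_0)\not\subseteq\supp K$.
\item \emph{$\Supp$ holds and $\Aff$ fails.} Take an affine $f$ that is $0$ on $Q_0$ and $1$ at $d_0$, and let $\phi=q+\epsilon f(\cdot)(d-q)$. This lands in $\Dis X$ for small $\epsilon>0$, since $\supp d\subseteq\supp q$. Then $\phi(Q_0)=\{q\}$ and $\phi(d_0)\notin\aff K$.
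\end{enumerate}
In the other cases $\Aff$ holds, so $d$ lies in $E=\aff K\cap\Dis X$. By $(*)$ we have $q+_pe\in K$ for all $e\in E$ and $p\in(0,1]$. We send the variables outside $\supp d_0$ to $q$, and those in $\supp d_0$ into $E$. With $Q_1=(Q_0)_{d_0}$, this ensures $\phi(Q_0\setminus Q_1)\subseteq K$. It remains to define $\phi$ on $\supp d_0$.
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{$\Face$ fails.} Send every variable to $d$. Here $Q_1=\emptyset$ and $\phi(d_0)=d\notin K$.
\item \emph{$\Face$ holds and $\Supp_\bot$ fails.} Send a variable in $\supp d_0\setminus\supp Q_1$ to $d$ and the others to $k$. Then $\phi(Q_1)\subseteq\{k\}$. The support of $\phi(d_0)$ is $\supp d$, which is not the support of any element of $K$.
\item \emph{$\Supp_\bot$ holds and $\Aff_\bot$ fails.} Take an affine $f$ that is $0$ on $Q_1$ and $1$ at $d_0$. Send $y$ to $k+\epsilon f(\delta_y)(d-k)$, which lies in $E$ for small $\epsilon>0$ since $\supp k=\supp d$. Then $\phi(Q_1)\subseteq\{k\}$. The point $\phi(d_0)$ is supported in $\supp d$ and lies outside $\aff K_d$, hence outside $K$.\qedhere
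\end{enumerate}
\end{proof}

\section{The effect of termination}\label{sec:termination}

Termination is modelled by a constant $\star$, which gives the monad $C(\cdot+1)$ of \emph{pointed} convex semilattices. Theorem~\ref{thm:ten} has no finite analogue here.

\begin{prop}\label{prop:infinite}
The monad $C(\cdot+1)$ has infinitely many quotients.
\end{prop}
\begin{proof}
Order $\mathbb R^k$ lexicographically. The set $\mathbb L_k=\{v\mid(-1)^jv_j\ge0\text{ for all }j\}$ is a pointed convex semilattice, with $\max$, the usual convex combinations, and $\star=0$. Consider the linear forms $(-1)^ix_i$ for $1\le i\le n$ and $(-1)^i(x_i+x_{i+1})$ for $1\le i<n$. Let $d$ be uniform on $\{x_1,\dots,x_n,\star\}$. For each form $\ell$, let $q_\ell$ be $d-\epsilon\ell$ with the weight of $\star$ adjusted to give total mass $1$. This is a distribution for small $\epsilon>0$.

A valuation refutes $d\le\bigoplus_\ell q_\ell$ iff it makes all the forms positive. In that case the first nonzero coordinate of $x_i$ has an index $j_i\equiv i\pmod 2$, and $j_i<j_{i+1}$ because $x_i+x_{i+1}$ has the sign of $x_i$. Hence $n\le k$. Conversely, for $n\le k$ we may take $x_i$ to be $(-1)^i$ times the $i$th unit vector. So the algebras $\mathbb L_k$ have pairwise different equational theories.
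\end{proof}

Trace semantics, however, will depend only on the algebra $\J$, which has few quotients. For $J,J'\in\J$, write $J\sim_\Omega J'$ if $\beta(J)=\beta(J')$ for all $\beta\in\Omega$.

\begin{thm}\label{thm:cong}
In both settings, $\Omega\mapsto{\sim_\Omega}$ is a bijection from closed sets of observations to congruences on $\J$.
\end{thm}
\begin{proof}
Joins and Minkowski combinations are instances of $\conv\mix$, so each $\sim_\Omega$ is a congruence by Lemma~\ref{lem:mix}.

\mypar{Injectivity} Each pair below is separated by exactly the observations listed.
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\qquad}l}
{[0,\frac13]}&[0,\frac23]&\osup,\osup^+\\[2pt]
\{0\}&[0,\frac12]&\forall_0,\ofix,\osup,\osup^+\\[2pt]
\{\frac13\}&[\frac13,\frac23]&\ofix,\osup,\osup^+\\[2pt]
{[0,\frac12]}&[0,1]&\exists_1,\osup,\osup^+&\text{(finitary setting)}\\[2pt]
{[0,1)}&[0,1]&\exists_1,\osup^+&\text{(general setting)}\\[2pt]
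{[0,\frac12)}&[0,\frac12]&\osup^+&\text{(general setting)}
\end{array}
\]
Let $\Omega$ be closed and $\beta\notin\Omega$. Up to reflection, either $\beta$ is in the left column, or $\beta=\ofix$ and $\osup\notin\Omega$. By the rules of Definition~\ref{def:closed}, one of the lists then contains $\beta$ and is disjoint from $\Omega$. Thus $\Omega$ consists exactly of the observations that are constant on the classes of $\sim_\Omega$.

\mypar{Surjectivity} Let $\sim$ be a congruence, and let $\Omega$ be the closed set of observations that are constant on its classes. We claim that
\begin{equation}\label{eq:sep}
r\notin\overline J\quad\Longrightarrow\quad J\oplus\{r\}\not\sim_\Omega J.
\end{equation}
Since ${\sim}\subseteq{\sim_\Omega}$, this says that the two congruences define the same sets $\overline J$. They are then equal by Lemma~\ref{lem:closure}.

An affine map $\phi\colon[0,1]\to[0,1]$ of slope $p\in(0,1)$ has the form $(\cdot)+_ps$ with $s\in[0,1]$. Therefore
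\begin{equation}\label{eq:contract}
r_0\in\overline{J_0}\ \text{ and }\ \phi(J_0)\subseteq\overline J\quad\Longrightarrow\quad\phi(r_0)\in\overline J.
\end{equation}
Such a map can send any given point to any point of $(0,1)$, or $1$ to $1$, with arbitrarily small slope. To prove~\eqref{eq:sep}, assume by reflection that $r$ exceeds every element of the interval $\overline J$. Let $c=\sup\overline J$, so that $c\le r$. In each case below, the observation named separates $J$ from $J\oplus\{r\}$, and we show that it lies in $\Omega$.
\begin{enumerate}
\item \emph{$\overline J=\{0\}$.} Then $\{0\}$ is alone in its class, so $\forall_0\in\Omega$.
\item \emph{$\overline J=\{c\}$ with $c>0$.} Here $c<r\le1$. If $\ofix\notin\Omega$, there are $r_0\neq s_0$ with $r_0\in\overline{\{s_0\}}$. A map with $\phi(s_0)=c$ contradicts~\eqref{eq:contract}.
\end{enumerate}
Otherwise $\overline J\supseteq(c-\epsilon,c)$ for some $\epsilon>0$, and we use maps of slope less than $\epsilon$.
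\begin{enumerate}\setcounter{enumi}{2}
\item \emph{$c<r$.} If $\osup\notin\Omega$, there are $J_0$ and $r_0\in\overline{J_0}$ with $r_0>\sup J_0$. Sending a point strictly between these two numbers to $c$ contradicts~\eqref{eq:contract}.
\item \emph{$c=r<1$.} If $\osup^+\notin\Omega$, some $r_0\in\overline{J_0}$ exceeds every element of $J_0$. Sending $r_0$ to $c$ contradicts~\eqref{eq:contract}.
\item \emph{$c=r=1$.} If $\exists_1\notin\Omega$, then $1\in\overline{J_0}\setminus J_0$ for some $J_0$. Sending $1$ to $1$ contradicts~\eqref{eq:contract}.\qedhere
\end{enumerate}
\end{proof}

\section{Determinisation Schemes}\label{sec:det}

We now formulate the global view for an arbitrary monad. As in~\cite{BSV22}, a system becomes an automaton by giving all its states the same output. We do not assume the laws of convex semilattices.

\begin{defi}\label{def:scheme}
A \emph{scheme} consists of a monad $(M,\eta,\mu)$ on sets, a natural transformation $\tau\colon\Pow\Dis\Rightarrow M$ with $\tau(\{\delta_x\})=\eta(x)$, an Eilenberg--Moore algebra $\gamma\colon MO\to O$, and an element $o\in O$.
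\end{defi}

Given an NPLTS, put $t_a(x)=\tau(t(x)(a))$, and regard $o$ as a constant map $X\to O$. Generalised determinisation~\cite{SBBR10} assigns to each $m\in MX$ the language $\bb m\in O^{A^*}$ given by
\[
\bb m(\varepsilon)=\gamma(Mo(m)),\qquad \bb m(aw)=\bb{\mu(Mt_a(m))}(w).
\]
We abbreviate $\bb{\eta(x)}$ to $\bb x$. The \emph{equivalence of the scheme} relates $x$ and $y$ when $\bb x=\bb y$. The next lemma is an instance of the known link between determinisation and modal logic, see~\cite{KR16}.

\begin{lem}\label{lem:step}
For every scheme, $\alpha=\gamma\circ\tau_O\colon\Pow\Dis O\to O$ satisfies $\alpha(\{\delta_u\})=u$ for all $u\in O$, and
\begin{equation}\label{eq:step}
\bb x(\varepsilon)=o,\qquad \bb x(aw)=\alpha\big(\Pow\Dis(x'\mapsto\bb{x'}(w))(t(x)(a))\big).
\end{equation}
Conversely, every $\alpha\colon\Pow\Dis O\to O$ with $\alpha(\{\delta_u\})=u$ arises from a scheme, for any choice of $o$.
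\end{lem}
\begin{proof}
The first identity is $\gamma\circ\eta=\mathrm{id}$. Let $f(x')=\bb{x'}(w)$. The map $m\mapsto\bb m(w)$ is a composite of $M$-algebra homomorphisms, so it equals $\gamma\circ Mf$. Hence $\bb x(aw)=\gamma(Mf(\tau(t(x)(a))))$, and naturality of $\tau$ gives~\eqref{eq:step}. For the converse take the continuation monad $MX=O^{(O^X)}$, with $\tau_X(S)(f)=\alpha(\Pow\Dis f(S))$ and $\gamma(m)=m(\mathrm{id}_O)$.
\end{proof}

\section{Where the global and the local perspective meet}\label{sec:local}

Call a scheme \emph{local} if, in every NPLTS, $L(x)=L(y)$ and $L^d(x)=L^d(y)$ together imply $\bb x=\bb y$. This holds whenever its equivalence can be defined in any way from the languages of resolutions, randomised or deterministic. Such a definition need not treat the traces one at a time.

\begin{thm}[Complete global/local correspondence]\label{thm:main}
In both settings, the following are equivalent for a scheme.
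\begin{enumerate}
\item The scheme is local.
\item There is a map $h\colon\J\to O$ with $\bb x(w)=h(P(x,w))$ for all NPLTS, states $x$ and words $w$.
\item There is a closed set $\Omega$ such that the equivalence of the scheme is $\equiv_\Omega$ on every NPLTS.
\end{enumerate}
The set $\Omega$ is unique. For every closed $\Omega$ there is a scheme with
\begin{equation}\label{eq:realise}
\bb x(w)=\big(\beta(P(x,w))\big)_{\beta\in\Omega}=\big(\beta(P^d(x,w))\big)_{\beta\in\Omega}.
\end{equation}
Thus local schemes induce exactly $33$ equivalences in the finitary setting and exactly $65$ in the general setting, counting the trivial one.
\end{thm}

\begin{rem}
In the finitary setting, $\J$ with $\star=\{0\}$ is the free pointed convex semilattice on one generator~\cite{BSV22}. The $33$ equivalences are therefore obtained with the monad $C(\cdot+1)$ and the algebras $\J/{\sim_\Omega}$. For the three algebras used in~\cite{BSV22}, equation~\eqref{eq:realise} is their correspondence theorem together with its corollary for may and must.
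\end{rem}

\begin{rem}
The requirement $\tau(\{\delta_x\})=\eta(x)$ cannot be dropped. Without it, the proof of Lemma~\ref{lem:step} allows any $\alpha$. For each $k$, one can then let $\bb x(w)$ be $(P(x,w),|w|)$ if $|w|\le k$ and $P(x,w)\neq\{0\}$, and a fixed extra value otherwise. This gives may-must equivalence up to length $k$, and so infinitely many equivalences.
\end{rem}

\subsection{Proof of the complete correspondence}

The first lemma extends the analysis of resolutions in~\cite{BSV22} to the general setting, using the same gluing construction.

\begin{lem}\label{lem:res}
We have $P^d(x,\varepsilon)=\{1\}$ and
\[P^d(x,aw)=\mix\big(t(x)(a),P^d(\cdot,w)\big),\qquad P(x,w)=\conv P^d(x,w).\]
In particular, $P^d(x,w)$ is admissible and $P(x,w)\in\J$.
\end{lem}
\begin{proof}
Choosing an element of every nonempty $t(x)(a)$ gives a deterministic resolution $\R_0$ on $X$ itself. So all these sets are nonempty. We use induction on the word. The cases of $\varepsilon$ and of $t(x)(a)=\emptyset$ are immediate, so let $S=t(x)(a)\neq\emptyset$.

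Suppose we are given $\Delta\in\conv S$ and, for each $x'\in\supp\Delta$, a resolution with a state $y_{x'}$ over $x'$. Form the disjoint union of these resolutions and $\R_0$. Add a state over $x$ whose $a$-transition gives probability $\Delta(x')$ to $y_{x'}$, and whose other transitions are those of $x$ in $\R_0$. The result is a resolution, and it is deterministic if $\Delta\in S$ and the given ones are. Conversely, in a deterministic resolution the $a$-successors of a state over $x$ correspond bijectively to the support of some $\Delta\in S$. This proves the formula for $P^d$.

In an arbitrary resolution, group the successors by their image under $\corr$. By induction each $P(x',w)$ is an interval, and so is closed under countable convex combinations. Together with the construction above, this gives
\[P(x,aw)=\mix\big(\conv S,P(\cdot,w)\big).\]
This set is convex, because $(\sum_i\Delta(i)r_i)+_p(\sum_i\Delta'(i)r'_i)=\sum_i(\Delta+_p\Delta')(i)r''_i$ for suitable $r_i''$ between $r_i$ and $r_i'$. By Lemma~\ref{lem:mix}(1), neither its supremum nor the attainment of that supremum changes when we replace $\conv S$ by $S$ and $P$ by $P^d$. The same holds for its infimum. Hence it is $\conv P^d(x,aw)$.
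\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be as in Lemma~\ref{lem:step} and put $\star=\alpha(\emptyset)$. For admissible $G\subseteq[0,1]$ define
\[
h_0(G)=\alpha\big(\{r\delta_o+(1-r)\delta_\star\mid r\in G\}\big).
\]
Then $h_0(\{1\})=o$ and $h_0(\{0\})=\star$, and the state $x_G$ of~\eqref{eq:gadget} has $\bb{x_G}(aa)=h_0(G)$.

Given admissible sets $G=(G_i)_{i\in I}$ and a nonempty $S\in\Pow\Dis I$, take a separate copy $x_i$ of $x_{G_i}$ for each $i$. Add a state $u_{S,G}$ with $a$-transitions to $\sum_i\Delta(i)\delta_{x_i}$ for $\Delta\in S$. By~\eqref{eq:step} and Lemma~\ref{lem:res},
\begin{equation}\label{eq:u}
\bb{u_{S,G}}(a^3)=\alpha\big(\Pow\Dis(i\mapsto h_0(G_i))(S)\big),\qquad P^d(u_{S,G},a^3)=\mix(S,G).
\end{equation}

\mypar{(1) implies (2)} Every language in $L(u_{S,G})$ is $1$ on $\varepsilon,a,a^2$ and $0$ on all other words except possibly $a^3$. Hence $L(u_{S,G})$ and $L^d(u_{S,G})$ depend only on the admissible set $H=\mix(S,G)$. By locality, $u_{S,G}$ is equivalent to a state whose only transition is an $a$-transition to $\delta_{x_H}$. The value of that state at $a^3$ is $\alpha(\{\delta_{h_0(H)}\})=h_0(H)$. Therefore
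\begin{equation}\label{eq:hom}
h_0(\mix(S,G))=\alpha\big(\Pow\Dis(i\mapsto h_0(G_i))(S)\big).
\end{equation}
This also holds for $S=\emptyset$. Induction on $w$, using~\eqref{eq:step} and Lemma~\ref{lem:res}, now gives $\bb x(w)=h_0(P^d(x,w))$.

It remains to show that $h_0(G)$ depends only on $\conv G$. Two sets with the same hull can both be compared with their union, so consider admissible sets $G\subseteq G'\subseteq\conv G$. Write each $r\in G'$ as $g+_{p_r}g'$ with $g,g'\in G$ and $p_r\in[0,1]$. Let
\[I=\{1,2\},\qquad S=\{\delta_1+_{p_r}\delta_2\mid r\in G'\},\qquad G''=\mix(S,(G,G)).\]
Then $G'\subseteq G''$, and~\eqref{eq:hom} gives $h_0(G'')=\alpha(\{\delta_{h_0(G)}\})=h_0(G)$. Applied to $\{\delta_1,\delta_2\}$, equation~\eqref{eq:hom} shows that the value of $h_0$ on a binary union is determined by its values on the two parts. Hence
\[h_0(G')=h_0(G'\cup G)=h_0(G'\cup G'')=h_0(G'')=h_0(G).\]

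\mypar{(2) implies (3)} Applying (2) to $x_G$ gives $h(\conv G)=h_0(G)$. Applying it to $u_{S,G}$ and using~\eqref{eq:u}, we see that $h(\conv\mix(S,G))$ is determined by $S$ and the values $h(\conv G_i)$. Take for $S$ an admissible set of Dirac distributions, or a single distribution on two points. It follows that the kernel of $h$ is a congruence on $\J$. By Theorem~\ref{thm:cong} it is $\sim_\Omega$ for a closed $\Omega$, which proves (3).

\mypar{(3) implies (1)} The sets $P(x,w)$ are determined by $L(x)$.

\mypar{Uniqueness and existence} We have $P(x_G,aa)=\conv G$, while $P(x_G,w)$ does not depend on $G$ for $w\ne aa$. So $\equiv_\Omega$ determines $\sim_\Omega$, and hence $\Omega$ by Theorem~\ref{thm:cong}.

Given $\Omega$, let $b(G)=(\beta(G))_{\beta\in\Omega}$, let $O$ be the range of $b$ on admissible sets, and let $o=b(\{1\})$. By Lemma~\ref{lem:mix}, the equation $\alpha(\Pow\Dis(i\mapsto b(G_i))(S))=b(\mix(S,G))$ defines a map $\alpha\colon\Pow\Dis O\to O$, and $\alpha(\{\delta_u\})=u$. Lemma~\ref{lem:step} provides a scheme, which satisfies~\eqref{eq:realise} by Lemma~\ref{lem:res}.
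\end{proof}

\subsection{Comparison with Kleisli traces}

Jacobs~\cite{Jac08} applies the Kleisli approach of~\cite{HJS07} to the monad $\mathcal{CM}$, where $\mathcal{CM}X$ consists of the nonempty convex sets of finitely supported functions $X\to\mathbb R_{\ge0}$. The conclusion of~\cite{BSV22} recalls his question of whether this semantics is scheduler based, and suggests may-must semantics as the answer.

For $c\colon X\to\mathcal{CM}(\{\checkmark\}+A\times X)$, a \emph{Kleisli trace map} is a coalgebra morphism to $A^*$ in the Kleisli category. Explicitly, it is a solution $f\colon X\to\mathcal{CM}(A^*)$ of $f=\Phi f$, where
\[
(\Phi f)(x)=\Big\{\varphi(\checkmark)\delta_\varepsilon+\sum_{a,x'}\varphi(a,x')\,a\psi_{a,x'}\ \Big|\ \varphi\in c(x),\ \psi_{a,x'}\in f(x')\Big\}
\]
and $a\psi$ is the image of $\psi$ under $w\mapsto aw$. We treat all solutions, so it does not matter how one is singled out.

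A \emph{scheduler} $\sigma$ assigns to every path $\pi=x_0a_1\cdots a_nx_n$ an element of $c(x_n)$. The weight of $\pi$ is $\prod_{i=1}^n\sigma(x_0a_1\cdots x_{i-1})(a_i,x_i)$. The \emph{trace distribution} of $\sigma$ from $x$ sends $w$ to the sum, over the paths $\pi$ from $x$ labelled $w$, of the weight of $\pi$ times $\sigma(\pi)(\checkmark)$. Let $T(x)$ be the set of these trace distributions. Write $|_n$ for the operation that sets the values on words of length at least $n$ to zero, and let $\mathbf 0(x)=\{0\}$.

\begin{prop}\label{prop:kleisli}
Every Kleisli trace map satisfies $f|_n=T|_n=\Phi^n\mathbf0$ for all $n$. If $0\in c(x)$ for all $x$, there is exactly one Kleisli trace map. It gives the trace distributions of the schedulers that vanish on all sufficiently long paths.
\end{prop}
\begin{proof}
The formula for $\Phi$ makes sense for sets of arbitrary functions on $A^*$. A scheduler from $x$ amounts to an element of $c(x)$ and, independently, a scheduler from $x'$ for each pair $(a,x')$. Thus $T=\Phi T$. Every $g$ with nonempty values satisfies $g|_0=\mathbf0$ and $(\Phi g)|_{n+1}=\Phi(g|_n)$, which gives the first claim.

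If $0\in c(x)$ for all $x$, the chain $\Phi^n\mathbf0$ is increasing. Its union is a solution, because each $\varphi$ has finite support. Any solution $f$ contains $\mathbf0$, and hence this union. Conversely, each $\psi\in f(x)$ equals $\psi|_n$ for some $n$, so it lies in the union. Finally, making a scheduler vanish on paths with at least $n$ steps applies $|_n$ to its trace distribution.
\end{proof}

A closely related description by strategies, for monads that fit the framework of~\cite{HJS07}, is due to Plummer and C\^irstea~\cite{PC25}. We use Proposition~\ref{prop:kleisli} to make the comparison with determinisation.

To turn a finitary NPLTS into a coalgebra $c$, let $c(x)$ be the convex hull of $\delta_\checkmark$ and of the distributions $\Dis(x'\mapsto(a,x'))(\Delta)$ for $x\xrightarrow{a}\Delta$. One may include $\delta_\checkmark$ at all states or only at those without transitions, and one may add $0$ or not.

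\begin{prop}\label{prop:notkleisli}
Under each of these conventions, a finite acyclic NPLTS has two states that every Kleisli trace map separates and every scheme identifies. In particular, they are may-must equivalent.
\end{prop}
\begin{proof}
Extend $z_0,z_1$ by $z_2\xrightarrow{a}\delta_{z_1}$ and by states $x,y$ whose only transitions are
\[
t(x)(a)=\{\delta_{z_1},\ \delta_{z_0}+_{1/2}\delta_{z_2}\},\qquad
t(y)(a)=\{\delta_{z_0}+_{1/2}\delta_{z_1},\ \delta_{z_1}+_{1/2}\delta_{z_2}\}.
\]
In any scheme, $\bb{z_k}(w)$ is $o$ if $w=a^j$ with $j\le k$, and is $\star=\alpha(\emptyset)$ otherwise. So both $x$ and $y$ have value $\alpha(\{\delta_o,\delta_o+_{1/2}\delta_\star\})$ at $a^2$ and $\alpha(\{\delta_\star,\delta_o+_{1/2}\delta_\star\})$ at $a^3$. Both have value $o$ at $\varepsilon$ and $a$, and $\star$ elsewhere.

On the other hand, $\frac12\delta_{a^2}+\frac12\delta_{a^3}\in T(y)$. A scheduler from $x$ giving mass $\frac12$ to $a^3$ must choose the second transition with weight $1$, and then gives no mass to $a^2$. Hence $T(x)|_4\neq T(y)|_4$, and Proposition~\ref{prop:kleisli} applies.
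\end{proof}

The example exploits the difference, studied in~\cite{BDL14}, between matching whole trace distributions and matching one trace at a time.

\section{Deciding the Equivalences}\label{sec:decide}

We now consider finite NPLTS with finitely many labels and rational probabilities, and the $33$ closed sets of the finitary setting. The \emph{Skolem problem} asks whether a rational linear recurrence sequence (LRS) has a zero. The \emph{Positivity problem} asks whether all its terms are nonnegative.

\begin{thm}\label{thm:decide}
Let $\Omega$ be closed.
\begin{enumerate}
\item If $\Omega$ contains $\osup$ or $\oinf$ ($13$ cases), then $\equiv_\Omega$ is undecidable. This holds even with one label, two states that have two transitions each, and at most one transition from every other state.
\item If $\Omega$ contains $\ofix$ but neither $\osup$ nor $\oinf$ ($4$ cases), then $\equiv_\Omega$ is undecidable for two or more labels. For one label it is Turing equivalent to the Skolem problem.
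\item In the remaining $16$ cases, $\equiv_\Omega$ is decidable.
\end{enumerate}
\end{thm}

Adding a sink with output $0$ turns an NPLTS into an automaton in the sense of~\cite{HHOS18}, so (1) settles the unary case left open there. As inequivalence is recursively enumerable, (1) also rules out a sound and complete recursively enumerable proof system for unary may, must or may-must equivalence.

\subsection{Simulating piecewise linear maps}

We remove negative coefficients by adding a common offset. This device goes back to Turakainen~\cite{Tur69}, and an offset is also used by Balaji et al.~\cite{BKNPS19} in their hardness proof for value iteration.

\begin{lem}\label{lem:embed}
Let $I$ be finite, let $\iota\in\mathbb Q^I$, and let $R_{i,a}\subseteq\mathbb Q^I$ be finite nonempty sets of rows. Define
\[F_a^+(v)_i=\max_{\rho\in R_{i,a}}\rho\cdot v,\qquad F_a^-(v)_i=\min_{\rho\in R_{i,a}}\rho\cdot v,\qquad F^\pm_{a_1\cdots a_n}=F^\pm_{a_1}\circ\dots\circ F^\pm_{a_n}.\]
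One can compute $\lambda>0$ and an NPLTS on $I+\{g,z_0,z_1\}$ such that, for all $i\in I$, $w\in A^*$ and $b,c\in A$,
\[
\sup P(i,wbc)-\sup P(g,wbc)=\lambda^{|w|+1}F^+_w(\iota)_i,
\]
and likewise with $\inf$ and $F^-$. State $i$ has $|R_{i,a}|$ transitions labelled $a$, and the three other states have at most one. For $s\in I+\{g\}$, the set $P(s,w)$ is $\{1\}$ if $|w|\le1$ and lies in $(0,1)$ otherwise.
\end{lem}
\begin{proof}
Let $U$ be the uniform distribution on all states. The state $z_0$ has no transitions. For every $a$, let $z_1\xrightarrow{a}\delta_{z_0}$, let $g\xrightarrow{a}U$, and let
\[
i\xrightarrow{a}U+\lambda\Big(\sum_{j\in I}\rho_j(\delta_j-\delta_g)+\iota_i(\delta_{z_1}-\delta_{z_0})\Big)\qquad(\rho\in R_{i,a}).
\]
For small rational $\lambda>0$ these are distributions of full support, which gives the last claim. Put $D_w(i)=\sup P(i,w)-\sup P(g,w)$. Then $D_\varepsilon=0$. By Lemmas~\ref{lem:mix} and~\ref{lem:res}, $D_{aw}=\lambda F_a^+(D_w)$, with an additional summand $\lambda\iota$ when $|w|=1$. The formula follows since $F_a^+$ is positively homogeneous. Infima are treated in the same way.
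\end{proof}

Next we simulate a two-counter machine with a single nonlinearity, $u^+=\max(0,u)$. Computation by piecewise linear gates is classical~\cite{SS95}, and folding a network into one node with delays appears in~\cite{SRVFY21}. Here the coefficients of the delayed terms must not depend on time.

A machine has finitely many control states. It acts on triples $\theta=(q,\zeta_1,\zeta_2)$, where $q$ is a control state and $\zeta_i\in\{0,1\}$ is $1$ iff counter $i$ is zero. Each triple has a next state $\mathrm{next}(\theta)$ and increments $e_i(\theta)\in\{-1,0,1\}$, with $e_i(\theta)\ge0$ if $\zeta_i=1$. The machine \emph{halts} if its run from $(q_0,0,0)$ visits a given state $q_h$. Halting is undecidable~\cite{Min67}.

\begin{lem}\label{lem:fold}
From a machine one can compute an even $N\ge4$, rationals $h_1,\dots,h_{N-1}$, and a rational sequence $(c_n)_{n\ge0}$ with $c_{n+N}=c_n$ for $n\ge N$, having the following property. Let
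\[
y_n=\Big(c_n+\sum_{k=1}^{N-1}h_ky_{n-k}\Big)^+\quad(n\ge0),\qquad y_n=0\quad(n<0).
\]
Let $\chi_n$ be $1$ if $n\equiv N/2\pmod N$ and $0$ otherwise. Then the machine halts iff $\chi_n>y_n$ for some $n\ge0$.
\end{lem}
\begin{proof}
Start with all variables equal to $0$. In each round $0,1,2,\dots$, execute the following groups of assignments in order, for all $q$, $\theta$ and $i\in\{1,2\}$:
\[
\begin{array}{l@{\qquad}l}
1.\ Q_q:=\big(\sum_{\mathrm{next}(\theta)=q}R_\theta\big)^+ & 4.\ R_{(q,\zeta_1,\zeta_2)}:=(Q_q+\ell_1+\ell_2-2)^+\\[3pt]
2.\ K_i:=\big(\sum_\theta2^{-e_i(\theta)}H_{\theta,i}\big)^+ & 5.\ H_{\theta,i}:=(K_i+R_\theta-1)^+\\[3pt]
3.\ Z_i:=(2K_i-1)^+ & 6.\ W:=(1-Q_{q_h})^+
\end{array}
\]
Here $\ell_i$ is $Z_i$ if $\zeta_i=1$, and $1-Z_i$ otherwise. In round $0$ only, add $1$ inside the brackets for $Q_{q_0}$, $K_1$ and $K_2$.

By induction, round $r$ describes the configuration after $r$ steps. The $Q_q$ indicate its control state, and $K_i=2^{-n_i}$ for the counter values $n_i$. Hence $Z_i$ indicates whether $n_i=0$, the $R_\theta$ indicate the current triple, and $H_{\theta,i}=R_\theta K_i$. Finally, $W$ is $0$ in state $q_h$ and $1$ otherwise. All values lie in $[0,1]$.

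Number the variables $V_1,\dots,V_m=W$ in order of execution. No variable reads itself, so the assignments have the form $V_i:=(b_i+\sum_{j\ne i}\omega_{ij}V_j)^+$. Let $N=2^{m+1}$. The integers $2^i-2^j$ with $i\neq j$ are distinct, nonzero, and less than $N/2$ in absolute value. They are therefore distinct and nonzero modulo $N$. Put $h_k=\omega_{ij}$ if $k\equiv2^i-2^j$, and $h_k=0$ for the other $k$. If $n\equiv2^i$, put $c_n=b_i$, including the extra $1$ for the three special variables when $n<N$. For all other $n$, put $c_n=-\sum_k|h_k|$.

We show by induction that $y_{rN+2^i}$ is the value assigned to $V_i$ in round $r$, and that all other $y_n$ vanish. If $n\equiv2^i$, then for each $j\ne i$ exactly one of the previous $N-1$ indices is congruent to $2^j$. It holds the current value of $V_j$, and its coefficient is $\omega_{ij}$. For the other $n$, the bracket is nonpositive because all earlier terms lie in $[0,1]$. As $2^m=N/2$, the lemma follows.
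\end{proof}

\subsection{Proof of the decidability classification}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
(1) Given a machine, take the data of Lemma~\ref{lem:fold} and apply Lemma~\ref{lem:embed} with one label and the following coordinates.
\begin{itemize}
\item A clock with coordinates $0,\dots,2N-1$. Its linear update moves a single $1$ from $j$ to $j+1$, and from $2N-1$ to $N$. The vector $\iota$ is $1$ at clock coordinate $0$ and zero everywhere else. There are then fixed linear forms $c$ and $\chi$ on the clock whose values after $n$ steps are $c_n$ and $\chi_{n-1}$.
\item Memory coordinates $Y_1,\dots,Y_{N-1}$. The two rows of $Y_1$ are $0$ and $c+\sum_kh_kY_k$. The only row of $Y_{k+1}$ is $Y_k$.
\item A coordinate $x$, with the two rows $0$ and $\chi-Y_1$.
\end{itemize}
After $n$ applications of $F^+$ we have $Y_k=y_{n-k}$, so the next application sets $x$ to $(\chi_{n-1}-y_{n-1})^+$. Since $\chi_{-1}=0$, the coordinate $x$ stays zero iff the machine does not halt. Under $F^-$ we always have $Y_1\le0\le\chi$, so $x$ stays zero in any case.

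Thus, if the machine does not halt, then $P(x,w)=P(g,w)$ for all $w$. If it halts, the suprema differ for some $w$. This proves (1) when $\osup\in\Omega$. When $\oinf\in\Omega$, replace $\iota$ by $-\iota$ and use $F^\pm(-v)=-F^\mp(v)$.

\medskip
(3) Every $\beta\in\Omega$ is two-valued. By Lemmas~\ref{lem:mix} and~\ref{lem:res}, the vector $(\beta(P(s,w)))_{s\in X}$ is computed by a finite automaton reading $w$ from right to left. It suffices to inspect its reachable states.

\medskip
(2) Given rational matrices $(M_a)_{a\in A}$, a vector $\iota$ and a coordinate $i$, consider whether $(M_w\iota)_i=0$ for some $w$. Up to a change of basis this is the scalar reachability problem. It is undecidable for two or more letters~\cite{HH07}, and it is the Skolem problem for one letter.

Add a coordinate $j$ that is constantly $1$, and apply Lemma~\ref{lem:embed} with singleton sets of rows. Then add states $x,y$ with $t(x)(a)=\{\delta_i,\delta_g\}$ and $t(y)(a)=\{\delta_j,\delta_g\}$ for all $a$. On words of length at most $2$, both give $\{1\}$. On $awbc$, both give intervals inside $(0,1)$. That of $y$ is not a singleton, and that of $x$ is a singleton iff $(M_w\iota)_i=0$. So $x\equiv_\Omega y$ iff no such $w$ exists.

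It remains to decide the unary case with a Skolem oracle. By (3), we need only compare the values of $\ofix$. Let $u_n(s)$ be the probability of $a^n$ from $s$ in the resolution $\R_0$ of Lemma~\ref{lem:res}. This is an LRS. Induction with Lemma~\ref{lem:mix}(4) shows that $P(x,a^n)$ fails to be a singleton iff $n=k+l+1$ for some $k,l\ge0$, some state $s$ reachable from $x$ in exactly $k$ steps, and some $\Delta\in t(s)(a)$ with $\Delta\cdot u_l\ne u_{l+1}(s)$.

For each $s$, the possible $k$ form a computable ultimately periodic set. By the Skolem--Mahler--Lech theorem and~\cite{BM76}, an LRS can be effectively split along arithmetic progressions into subsequences that vanish identically or have finitely many zeros. Applying the oracle to successive tails finds all zeros of the latter. Hence we can compute the ultimately periodic set $N_x$ of those $n$ for which $P(x,a^n)$ is a singleton. Finally, we check that $N_x=N_y$ and that $u_n(x)=u_n(y)$ on this set. This amounts to finitely many equality tests for rationals and for LRS.
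\end{proof}

For may equivalence, lowering the number of nondeterministic states in (1) would mean proving Positivity undecidable.

\begin{prop}
For one label and at most one nondeterministic state, may equivalence is Turing equivalent to the Positivity problem.
\end{prop}
\begin{proof}
Write an LRS as $(M^n\iota)_i$, and add a coordinate $x$ with initial value $0$ and rows $0$ and $v\mapsto-v_i$. In the system of Lemma~\ref{lem:embed}, $x$ and $g$ are may equivalent iff the LRS is nonnegative; compare~\cite{HHOS18}.

Conversely, without nondeterminism we only have to compare two LRS. So let $s$ be the nondeterministic state, and put $v_n(x)=\sup P(x,a^n)$ and $V_x=\sum_nv_n(x)\xi^n$. For $x\ne s$ we have $V_x=1+\xi\sum_{x'}\Delta(x')V_{x'}$ if $x\xrightarrow{a}\Delta$, and $V_x=1$ if $x$ has no transition. Solving gives $V_x=A_x+B_xV_s$ for all $x$, with computable rational power series $A_x,B_x$.

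If $B_x=B_y$, then $x$ and $y$ are equivalent iff $A_x=A_y$. Otherwise they are equivalent iff $V_s=(A_y-A_x)/(B_x-B_y)$. This fails if the quotient has a pole at $0$. If it has none, substituting it for $V_s$ gives a candidate LRS $\hat v_n$ for every state. The candidates are correct iff $\hat v_0(s)=1$ and $\hat v_{n+1}(s)=\max_{\Delta\in t(s)(a)}\Delta\cdot\hat v_n$ for all $n$. The second condition says that the finitely many LRS $\hat v_{n+1}(s)-\Delta\cdot\hat v_n$ are nonnegative and that their product, again an LRS, is identically zero. A Positivity oracle decides this.
\end{proof}

\section{Conclusion and open questions}

We have determined which trace equivalences for discrete NPLTS are both global and local. The answer does not presuppose the axioms of convex semilattices, since locality forces them on the values that a scheme can reach. The classification then comes down to the congruences of an algebra of intervals.

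Some questions remain. Proposition~\ref{prop:infinite} gives infinitely many theories with termination, but we have not classified them. Our schemes have a constant output, so decorated traces such as failures and readies are not covered, and neither are continuous distributions. Finally, the four unary cases of Theorem~\ref{thm:decide}(2) are decidable exactly if the Skolem problem is.

\end{document}
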